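\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}
\newcommand{\Sy}[1]{\mathrm{Sym}({#1})}
\newcommand{\Al}[1]{\mathrm{Alt}({#1})}
\newcommand{\Me}[1]{\mathrm{Met}_{#1}}
\newcommand{\Cu}[1]{\mathrm{Cut}_{#1}}
\newcommand{\Hy}[1]{\mathrm{Hyp}_{#1}}
\newcommand{\Comb}{\mathrm{Comb}}
\newcommand{\cone}{\mathrm{cone}}

\title{The combinatorial symmetries of the cones\\ between the cut and metric cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq 5$, and let $C$ be a polyhedral cone between the cut cone $\Cu{n}$ and the metric cone $\Me{n}$ that is invariant under $\Sy{n}$. We prove that every automorphism of the face lattice of $C$ is induced by a permutation of the $n$ points. This determines the combinatorial and the linear symmetries of all such cones, including the hypermetric cone $\Hy{n}$, and strengthens a theorem of Deza, Goldengorin and Pasechnik on their isometries. Neither invariance nor polyhedrality can be dropped. The general proof uses the classification of finite simple groups; for $\Hy{n}$ we also give an elementary proof.
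\end{abstract}

\section{Introduction and Notation}

We work in $\R^{\binom n2}$, with coordinates $x_{ij}$ indexed by the pairs in $V_n=\{1,\dots,n\}$. For $S\subseteq V_n$, the {\em cut} $\delta(S)$ is the indicator vector of the pairs separated by $S$. We call the cuts $s_i=\delta(\{i\})$ {\em stars}. The cuts generate the {\em cut cone} $\Cu{n}$. The {\em metric cone} $\Me{n}$ is given by the {\em triangle inequalities}
\[
t_{ij;k}(x)=x_{ik}+x_{jk}-x_{ij}\geq 0,
\]
and the {\em hypermetric cone} $\Hy{n}$ by the inequalities
\[
h_b(x)=-\sum_{i<j}b_ib_jx_{ij}\geq 0\qquad\Bigl(b\in\Z^n,\ \sum_i b_i=1\Bigr).
\]
The inequality $h_b\geq0$ is {\em pentagonal} if the nonzero entries of $b$ are $1,1,1,-1,-1$.

The following facts can be found in {\sc Deza} and {\sc Laurent}~\cite{DL}. The cones $\Cu{n}\subseteq\Hy{n}\subseteq\Me{n}$ are full-dimensional and polyhedral, and the nonzero cuts span extreme rays of $\Me{n}$. The triangle and pentagonal inequalities define facets of $\Cu{n}$. These are all the facets of $\Cu{5}$, and $\Cu{4}=\Me{4}$.

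A polyhedral cone $C$ has several symmetry groups, see~\cite{BDPRS}. Its isometries are among its linear automorphisms. Each linear automorphism in turn induces an element of the {\em combinatorial symmetry group} $\Comb(C)$, the automorphism group of the face lattice. In general, a combinatorial symmetry is not induced by any linear map.

\section{Main Result}

{\sc Deza}, {\sc Goldengorin} and {\sc Pasechnik}~\cite{DGP} proved that the isometry group of $\Cu{n}$ and of $\Me{n}$ is $\Sy{n}$ for $n\geq5$. For these two cones their argument also determines $\Comb(C)$. They extend the statement on isometries to $\Hy{n}$ and to the other cones between $\Cu{n}$ and $\Me{n}$, recognizing the triangle facets by the number of cuts on them. This count applies only to a symmetry that is already known to permute the cuts, and an intermediate cone may have many other extreme rays. The facets and extreme rays of $\Hy{n}$ have been enumerated for $n\leq8$, see~\cite{DD7,DD8}. The combinatorial symmetries of the related cone of quasi-semimetrics were found in~\cite{DMP}.

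We determine $\Comb(C)$ for all invariant intermediate cones.

\begin{theorem}\label{th:main}
Let $n\geq5$, and let $C$ be a $\Sy{n}$-invariant polyhedral cone with $\Cu{n}\subseteq C\subseteq\Me{n}$. Then $\Comb(C)=\Sy{n}$, and the linear automorphisms of $C$ are the positive multiples of the maps induced by $\Sy{n}$.
\end{theorem}

\begin{corollary}\label{cor:hyp}
For $n\geq5$, the face lattice of $\Hy{n}$ has automorphism group $\Sy{n}$, and the group of linear automorphisms of $\Hy{n}$ is $\R_{>0}\times\Sy{n}$.
\end{corollary}

\noindent
The range of $n$ is optimal, since $\Cu{4}$ has isometry group $\Sy{3}\times\Sy{4}$ \cite{DGP}. The other two hypotheses are also needed, even for linear maps.

\begin{theorem}\label{th:sharp}
For every $n\geq5$ there is a linear involution that sends some cut outside $\Cu{n}$ and preserves
\begin{itemize}
\item[$(i)$] a polyhedral cone between $\Cu{n}$ and $\Me{n}$, and
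\item[$(ii)$] a $\Sy{n}$-invariant closed convex cone between $\Cu{n}$ and $\Me{n}$.
\end{itemize}
\end{theorem}

\noindent
Theorem~\ref{th:main} is proved in Sections~\ref{s:faces}--\ref{s:simple}. The proof relies on the classification of finite simple groups and on published lists of maximal subgroups. Section~\ref{s:hyp} proves Corollary~\ref{cor:hyp} without these tools, and Section~\ref{s:sharp} proves Theorem~\ref{th:sharp}.

\section{Proofs}

Let $C$ be as in Theorem~\ref{th:main}. Put
\[
G=\Comb(C),\qquad M=\Sy{n}\leq G,\qquad d=\tbinom n2-1,
\]
so that $d=9,14,20,27,35,44$ for $n=5,\dots,10$. The group $G$ acts on a sphere of dimension $d-1$. We first use a few faces common to all the cones $C$ to show that certain elements of $G$ lie in $M$. We then apply Smith theory to show that $M$ is not a maximal subgroup of any subgroup of $G$. Simple groups are named as in~\cite{Atlas}, except that we write $\Al{m}$, $PSp$ and $P\Omega$.

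The assertion on linear maps follows from $G=M$. Indeed, a linear automorphism fixing every face has every nonzero cut as an eigenvector. Up to scaling, the only relation among the seven cuts in
\[
\delta(\{i,j,k\})+s_i+s_j+s_k=\delta(\{i,j\})+\delta(\{i,k\})+\delta(\{j,k\})
\]
is the one displayed, so they have the same eigenvalue. Since the cuts $\delta(S)$ with $|S|\leq2$ span the space, the map is scalar.

\subsection{The faces fixed by subgroups of $\Sy{n}$}\label{s:faces}

\begin{lemma}\label{l:stars}
Every proper subset of the stars spans a simplicial face of $C$. If $g\in G$ permutes the rays of the stars, or permutes the triangle facets, then $g\in M$.
\end{lemma}

\begin{proof}
Fix $k$. The $\binom{n-1}2$ functionals $t_{ij;k}$ are independent, and they all vanish at $x$ exactly when $x=\sum_{i\neq k}x_{ik}s_i$. Hence $F_k=\cone(s_i:i\neq k)$ is a simplicial face. A functional vanishing on $F_k$ has the form $\sum a_{ij}t_{ij;k}$, and takes the value $2a_{ij}$ at $\delta(\{i,j\})$. It is therefore nonnegative on $C$ if and only if all $a_{ij}\geq0$. Thus the facets containing $F_k$ are precisely those defined by the $t_{ij;k}$. In particular, an element permuting the stars permutes the triangle facets.

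By \cite[Lemma~4 and Section~3.1]{DGP}, two triangle facets of $C$ meet in codimension two if and only if they do so in $\Me{n}$, and the resulting graph has automorphism group $\Sy{n}$. We may thus assume that $g$ fixes every triangle facet. Then it fixes every $F_k$, hence every star, hence a maximal chain of faces through $F_1$. An automorphism of the face lattice fixing a maximal chain is trivial.
\end{proof}

Let $X$ be the simplicial complex of chains of nonzero proper faces of $C$. The group $G$ acts faithfully on $X$, and an element stabilizing a simplex fixes its vertices. So the fixed set $X^H$ of $H\leq G$ is the subcomplex spanned by the $H$-invariant faces. Realize $X$ as the barycentric subdivision of the boundary of the polytope $C\cap\{\sum x_{ij}=\binom n2\}$. Radial projection from the all-ones vector $\mathbf 1$ identifies $X$, equivariantly for $M$, with the unit sphere of the $d$-dimensional space $W=\{\sum x_{ij}=0\}$. Consequently, if $H\leq M$ has $r$ orbits on pairs, then $X^H$ is a sphere of dimension $r-2$. For $r=2$, there are exactly two $H$-invariant nonzero proper faces.

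\begin{lemma}\label{l:blocks}
Let $Q\leq M$ have three orbits $S_1,S_2,S_3$ on $V_n$, each of size at least two, and six orbits on pairs. Then $F=\cone(\delta(S_1),\delta(S_2),\delta(S_3))$ is a face of $C$, and every $g\in N_G(Q)$ fixing $F$ lies in $M$.
\end{lemma}

\begin{proof}
The cone $F$ consists of the semimetrics vanishing inside each $S_i$, so it is a face. Intersection with the fixed space of $Q$ identifies the $Q$-invariant faces of $C$ with the faces of the cone $C^Q$ of fixed vectors. Hence $g$ acts on the face lattice of $C^Q$.

For $x\in C^Q$, write $a_i$ for the distance inside $S_i$, and $u_i+u_j$ for the distance between $S_i$ and $S_j$. The triangle inequalities give $u_i\geq0$ and $0\leq a_i\leq2(u_i+u_j)$ for $j\neq i$. The only nonzero coordinate of $\delta(S_i)$ is $u_i=1$. The nonzero coordinates of $\sigma_i=\sum_{v\in S_i}s_v$ are $u_i=1$ and $a_i=2$. So the image of $C^Q$ modulo the span of $F$ is the orthant $a_1,a_2,a_3\geq0$. The faces of $C^Q$ covering $F$ are therefore $K_i=C^Q\cap\{a_j=a_k=0\}$, where $\{i,j,k\}=\{1,2,3\}$.

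Three facets of $K_i$ are adjacent to its facet $F$. Two of them, given by $u_j=0$ and by $u_k=0$, are
\[
\cone(\delta(S_i),\delta(S_k),\sigma_i)\quad\text{and}\quad\cone(\delta(S_i),\delta(S_j),\sigma_i).
\]
Hence $\sigma_i$ spans the only extreme ray of $K_i$ outside $F$ that lies on two of these three facets. It follows that $g$ permutes the rays of the $\sigma_i$. That is, it permutes the faces $\cone(s_v:v\in S_i)$ of $C$, and Lemma~\ref{l:stars} applies.
\end{proof}

For $n=6$, let $A^*$ be the derived subgroup of $\Sy2\wr\Sy3$. Up to conjugacy, it is the image of the natural subgroup $\Al4$ under an outer automorphism of $\Sy6$.

\begin{lemma}\label{l:local}
\leavevmode
\begin{itemize}
\item[$(i)$] If $H\leq M$ is intransitive and $g\in G$ fixes $X^H$ pointwise, then $g\in M$.
\item[$(ii)$] $N_G(\Al{n-1})\leq M$.
\item[$(iii)$] If $n=5$, then $25$ does not divide $|G|$.
\item[$(iv)$] If $n=6$, then $N_G(A^*)\leq M$.
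\item[$(v)$] If $n=9$, then $3^5$ does not divide $|G|$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ For an orbit $S$ of $H$, the element $g$ fixes the faces $\cone(s_i:i\in S)$ and $\cone(s_i:i\notin S)$. So it permutes the stars.

$(ii)$ The two faces invariant under $\Al{n-1}$ are $F_n$ and the ray of $s_n$. So the normalizer permutes the stars.

$(iii)$ Take indices modulo $5$, and let $Q=\langle(1\,2\,3\,4\,5)\rangle$. The equations $t_{i-1,i+1;i}=0$ define a $5$-dimensional space containing the five cuts $\delta(\{i,i+1\})$. Among these cuts, $t_{i,i+2;i+3}$ is nonzero only on $\delta(\{i+3,i+4\})$. So they span a simplicial face of $C$. Likewise the five cuts $\delta(\{i,i+2\})$ span a face. These are the two $Q$-invariant faces, so $N_G(Q)$ permutes the ten cuts $\delta(S)$ with $|S|=2$.

A triangle facet contains seven of these cuts, and a pentagonal facet of $\Cu5$ contains six. Every inequality valid on $C$ is a nonnegative combination of triangle and pentagonal inequalities. Hence only the triangle facets of $C$ contain seven of the ten cuts, and $N_G(Q)\leq M$. This implies that $Q$ is a Sylow subgroup of $G$.

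$(iv)$ The characteristic four-subgroup $Q$ of $A^*$ satisfies the hypothesis of Lemma~\ref{l:blocks}. The group $A^*$ has two invariant faces, one of which is $F$. Four cuts split each of $S_1,S_2,S_3$. Their sum is $A^*$-invariant and satisfies a triangle inequality with equality. So the second invariant face contains these four cuts. As $F$ has only three extreme rays, $N_G(A^*)$ fixes $F$, and Lemma~\ref{l:blocks} applies.

$(v)$ Otherwise the Sylow subgroup $P=\Z_3\wr\Z_3$ of $M$ is normal in a subgroup $R\leq G$ of order $3^5$. The base group $Q$ is the only abelian subgroup of index three in $P$, so $R$ normalizes it. It satisfies the hypothesis of Lemma~\ref{l:blocks}, and $F$ is one of the two $P$-invariant faces. Having odd order, $R$ fixes $F$. Thus $R\leq M$, which is impossible.
\end{proof}

\subsection{The elementary abelian subgroups of $\Comb(C)$}\label{s:weights}

Let a finite group $K$ act simplicially on a triangulated sphere $Y$ of dimension $e-1$, so that an element stabilizing a simplex fixes its vertices. By Smith theory \cite[Chapter~III]{Bredon}, the fixed set of a $p$-subgroup $Q$ has the mod $p$ homology of a sphere of some dimension $f(Q)-1$, where $f(Q)=0$ means that it is empty. The function $f$ is invariant under conjugation and does not increase when $Q$ grows. For odd $p$ we have $f(Q)\equiv e\pmod2$.

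Let $E$ be an elementary abelian $p$-subgroup. For a subgroup $H$ of index $p$ in $E$, put $m(H)=f(H)-f(E)$. Borel's formula \cite[Theorem~XIII.2.3]{Borel}, applied to $E/Q$ acting on $Y^Q$, states that
\begin{equation}\label{eq:borel}
f(Q)=f(E)+\sum_{H\geq Q,\ |E:H|=p}m(H)\qquad(Q\leq E).
\end{equation}
This formula, together with restrictions on metacyclic groups, was used by {\sc Guazzi} and {\sc Zimmermann}~\cite{GZ} to bound the simple groups acting on a homology sphere. We need these tools in the following form, where $E^*=\mathrm{Hom}(E,\F_p)$.

\begin{lemma}\label{l:weights}
There is a multiset of $e$ elements of $E^*$, called the {\em weights} of $E$, such that $f(Q)$ is the number of weights vanishing on $Q$, for every $Q\leq E$. It is invariant under $N_K(E)$ and under $\lambda\mapsto-\lambda$. For $p\leq3$ these properties determine it. If $E$ acts faithfully, the weights span $E^*$.
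\end{lemma}

\begin{proof}
Let $m=m(H)>0$. Let $U_H\leq\F_p^\times$ be generated by $-1$ and by the scalars $\mu$ by which the elements $g\in N_K(E)\cap N_K(H)$ act on $E/H$. We claim that $|U_H|$ divides $m$. We may assume that $p$ is odd, so that $m$ is even.

The cohomology $H^*(Y^H,Y^E;\F_p)$ is one-dimensional in degrees $f(E)$ and $f(H)-1$, and zero otherwise. The element $g$ acts on each of these two spaces by $\pm1$, because the reduced integral homology of a finite complex with the mod $p$ homology of a sphere has rank one and no $p$-torsion. The group $E/H$ acts freely on $Y^H\setminus Y^E$, so the equivariant cohomology of the pair vanishes in high degrees. Its spectral sequence has two rows, and the differential between them therefore gives an isomorphism $H^i(E/H;\F_p)\to H^{i+m}(E/H;\F_p)$ for large $i$. By naturality, this isomorphism commutes with $g$ up to sign. Since $g$ acts on $H^{2j}(E/H;\F_p)$ by $\mu^j$, we get $\mu^{m/2}=\pm1$. As $U_H$ is cyclic, the claim follows.

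Give $0$ the multiplicity $f(E)$. For each $N_K(E)$-orbit of subgroups $H$ with $m(H)>0$, choose one $\lambda$ with kernel $H$. Give multiplicity $m(H)/|U_H|$ to each member of its orbit under $N_K(E)$ and $\pm1$. By \eqref{eq:borel}, this multiset has the required properties. It is unique for $p\leq3$, since a character is then determined up to sign by its kernel. Finally, a proper subcomplex of a sphere has no reduced homology in the top degree. So an element on which all weights vanish acts trivially.
\end{proof}

Unless stated otherwise, we take $Y=X$ and $e=d$. We shall use three consequences.

First, an elementary abelian $p$-subgroup of $G$ has rank at most $d$, and at most $d/2$ if $p$ is odd. For $p\leq3$, weights restrict to weights of subgroups, and the weights of $E\leq M$ are the characters of $E$ on $W\otimes\mathbb C$.

Second, if $Q\leq M$ and $R\geq Q$ are $p$-groups with $f(R)=f(Q)$, then $X^R$ is the whole sphere $X^Q$. Lemma~\ref{l:local}$(i)$ gives
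\begin{equation}\label{eq:rigid}
Q\text{ intransitive and }f(R)=f(Q)\quad\Longrightarrow\quad R\leq M.
\end{equation}

Third, for $g$ of prime order put $c(g)=d-f(\langle g\rangle)$. This number depends only on the conjugacy class of $g$ in $G$. For any elementary abelian $E\ni g$, it counts the weights of $E$ that do not vanish on $g$. Counting orbits on pairs, we obtain for $g\in M$
\begin{equation}\label{eq:codim}
c(g)=\begin{cases}
t(n-1-t)&\text{for a product of $t$ disjoint transpositions,}\\
2(n-2)&\text{for a $3$-cycle.}
\end{cases}
\end{equation}

\subsection{Reduction to almost simple groups}\label{s:reduction}

Assume that $G\neq M$, and choose $\G\leq G$ in which $M$ is maximal.

Suppose that $\Al n$ is normal in $\G$. Every $\G$-conjugate of $\Al{n-1}$ then has index $n$ in $\Al n$ and has a fixed point on $X$. It is therefore the stabilizer of a point of $V_n$, since the only other candidate, $L_2(5)<\Al6$, is transitive on pairs. Hence $\G=\Al nN_\G(\Al{n-1})=M$ by Lemma~\ref{l:local}$(ii)$, a contradiction.

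So $\G$ acts faithfully and primitively on the cosets of $M$. As the point stabilizer is $\Sy n$, the O'Nan--Scott theorem~\cite{LPS} leaves four possibilities:
\begin{itemize}
\item[(a)] $\G=E\rtimes M$, where $E$ is a faithful irreducible $\F_pM$-module;
\item[(b)] $\G=T^k\rtimes M$ with $T$ nonabelian simple, where $M$ permutes the $k$ factors faithfully and transitively, and $T$ is a composition factor of the stabilizer in $M$ of a factor;
\item[(c)] the socle is $\Al n\times\Al n$, and $M$ meets it in the diagonal;
\item[(d)] $\G$ is almost simple.
\end{itemize}
We exclude the first three here. Recall that for $n\geq7$, a subgroup of index at most $d$ in $\Sy n$ contains a conjugate of $\Al{n-1}$ \cite[Theorem~5.2B]{DM}.

\subsubsection{The affine case}

Irreducible modules of symmetric groups are self-dual~\cite{James}. By Lemma~\ref{l:local}$(ii)$ and $(iv)$, no nonzero element of $E^*\cong E$ is fixed by $\Al{n-1}$, or by $A^*$ when $n=6$.

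Let $\lambda$ be a nonzero weight of $E$, and let $K$ be the stabilizer in $M$ of its kernel. The derived subgroup $K'$ fixes $\lambda$. The index of $K$ is at most $d$, and at most $d/2$ for odd $p$. If $n\geq7$, then $K'$ contains a conjugate of $\Al{n-1}$, a contradiction. If $p$ is odd and $n=5$, then $K'=\Al5$. If $p$ is odd and $n=6$, then $K'$ contains a conjugate of $\Al5$ or of $L_2(5)\geq A^*$. Both are contradictions.

There remains $p=2$ with $n\leq6$. Here $\dim E$ is $4$ or $16$ \cite{James}, and $16>d$. On three of the four modules of dimension $4$, the group $M$ is transitive on the $15>d$ nonzero vectors. The fourth is the even-weight submodule of $\F_2^5$, in which $\Al4$ fixes a nonzero vector. So (a) does not occur.

\subsubsection{The twisted wreath case}

The group $T^k$ has $p$-rank at least $k$ for some odd $p$, so $n\leq k\leq d/2$. This excludes $n=5$, and forces $T\cong\Al{n-1}$ for $n\geq6$. The $3$-rank now gives $2n\lfloor(n-1)/3\rfloor\leq d$, which is false for all $n\geq7$.

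For $n=6$, take a product $E$ of four-groups in six of the factors. A weight that is nonzero on exactly $s$ of them has an orbit of length $3^s\geq3s$ under $\Al4^6$. Since the weights span $E^*$, there are at least $18>d$ of them. So (b) does not occur.

\subsubsection{The diagonal case}

By Lemma~\ref{l:local}$(iii)$ we have $n\geq6$. For $n=6,7$ let $E=\langle(1\,2\,3),(4\,5\,6)\rangle$. For $n\geq8$ let $E$ be the product of the regular four-groups on $\{1,2,3,4\}$ and $\{5,6,7,8\}$. Let $\Delta\leq M$ be the diagonal of $E\times E$.

By \eqref{eq:rigid}, $E\times E$ has a weight $(\alpha,-\alpha)\neq0$. Let $O=-O$ be the orbit of $\alpha$ under $N_{\Al n}(E)$. All elements $(\beta,\gamma)$ of $O\times O$ are weights, and they restrict to weights $\beta+\gamma$ of $\Delta$. On the other hand, a character that is nonzero on both factors of $E$ occurs exactly once in $W\otimes\mathbb C$: it comes from the pairs joining the two nontrivial orbits.

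For $n\geq8$, the set $O$ consists either of the six characters that are nonzero on just one factor, or of the nine that are nonzero on both. In either case each of the nine is a sum $\beta+\gamma$ in at least two ways, a contradiction.

For $n=6,7$, in the natural basis of $E^*$, the set $O$ is $\{\pm e_1,\pm e_2\}$ or $\{\pm e_1\pm e_2\}$. For $n=6$ we get $16>d$ weights. For $n=7$ the first possibility gives $e_1+e_2$ twice. The second gives four nonzero weights vanishing on $\Delta$. As $f(\Delta)=4$, it follows that $X^{E\times E}$ is empty.

To contradict this, let $\tau=(1\,2\,3)\in M$, and let $V$ be the regular four-group on $\{4,5,6,7\}$. The group $\Al4\times\Al4\geq V\times V$ acts on the $9$-sphere $Y=X^{\langle\tau\rangle}$. By Lemma~\ref{l:local}$(i)$, $V\times V$ does not fix the sphere $X^{\langle\tau\rangle V}$ pointwise. So one of its ten weights on $Y$ has the form $(\beta,\beta)\neq0$. Then all nine pairs of nonzero characters are weights. The tenth weight is invariant, hence zero. Thus $Y^{V\times V}$ has Euler characteristic $2$. The $3$-group $E\times E$ acts on this complex, and therefore has a fixed point. So (c) does not occur.

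\subsection{The almost simple groups}\label{s:simple}

Let $L$ be the simple socle of $\G$. Then $\G=LM$. Moreover $\Al n<L$, since $\G/L$ is solvable and $\Al n$ is not normal in $\G$.

\subsubsection{Alternating groups}

Let $L=\Al m$ with $m>n$. We have $\G\leq\Sy m$. For $m=6$ this holds because the normalizer of an $\Al5$ in $\mathrm{Aut}(L)$ lies in $\Sy6$; after an automorphism, $M$ is then intransitive on the $m$ points. A transitive imprimitive maximal subgroup of $\G$ is not isomorphic to $\Sy n$. So $M$ is intransitive or primitive on the $m$ points.

If $M$ is intransitive, it is the stabilizer of $\{1,\dots,n\}$ in $\Sy{n+1}$ or $\Al{n+2}$. The element $(1\,2)(n\ \,n{+}1)\notin M$ normalizes the alternating group on $\{1,\dots,n-1\}$. For $n=6$ it also normalizes the one on $\{1,2,3,4\}$. This contradicts Lemma~\ref{l:local}$(ii)$ if the action of $M$ on $\{1,\dots,n\}$ is equivalent to its action on $V_n$, and Lemma~\ref{l:local}$(iv)$ otherwise.

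Let $M$ be primitive. If $n=5$, then $m=10$, contrary to Lemma~\ref{l:local}$(iii)$. If $(n,m)=(6,10)$, then $M$ contains odd permutations, and $M<P\Gamma L_2(9)<\Sy{10}=\G$. In all other cases $m\geq\binom n2\geq15$. Put $k=\lfloor m/3\rfloor$, so that $d\leq3k+1$.

Let $\tau\in M$ be a $3$-cycle of $V_n$. Choose $E\ni\tau$ generated by $k$ disjoint $3$-cycles of the $m$ points. A character that is nonzero on exactly $s$ of these generators has $2^s\binom ks$ images under $N_{\Sy m}(E)$. It is fixed by an odd permutation interchanging the supports of two generators, so it has equally many images under $N_L(E)$. For $s\geq2$ this number is at least $\min(4k,2^k)>d$. Hence each weight is nonzero on at most one generator. The group $R$ generated by the cycles of $\tau$ on the $m$ points therefore has $f(R)=f(\langle\tau\rangle)$. By \eqref{eq:rigid}, the primitive group $M$ contains a $3$-cycle of the $m$ points. By Jordan's theorem it contains $L$, a contradiction.

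\subsubsection{Sporadic groups}

By the lists in~\cite{Atlas,Wilson}, the possibilities are as follows.
\[
\begin{array}{c|c|c|c|c|c}
n&5&7&8&10&12\\\hline
\G&M_{11},\ M_{12}{:}2,\ J_2{:}2,\ Th&Suz{:}2&HS&Fi_{22}&Fi_{23},\ HN{:}2
\end{array}
\]
The orders of $J_2$ and $Th$ are divisible by $25$. The subgroup $11{:}5$ of $M_{11}$ and $M_{12}$, together with negation, gives $10>9$ weights. Similarly, the subgroup $3^5{:}11$ of $Suz$ gives $22>20$ weights. By \eqref{eq:codim}, $\G$ has at least $3,4,5$ classes of involutions for $n=8,10,12$ respectively. But $HS$ has two classes, and each of $Fi_{22}$, $Fi_{23}$, $HN{:}2$ has three.

\subsubsection{Groups of Lie type}

As in the work of {\sc Landazuri} and {\sc Seitz}~\cite{LS} on linear representations, we bound $d$ below by the length of an orbit of weights.
\[
\begin{array}{c|l|l}
&L&\text{lower bound for }d\\\hline
1&PSp_{2j}(q),\ j\geq1&(q^j-1)/\gcd(2,q-1)\\
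2&L_k(q),\ k\geq3&q^{k-1}-1\\
3&U_k(q),\ k\geq6&q^{2\lfloor k/2\rfloor-2}-1\\
4&U_3(q)&q-1\ (q\text{ even}),\quad q(q-1)/2\ (q\text{ odd})\\
5&P\Omega^\pm_{2j+2}(q),\ j\geq2&(q^j+1)(q^{j-1}-1)\\
6&P\Omega_{2j+3}(q),\ j\geq2,\ q\text{ odd}&q^j(q^j-1)
\end{array}
\]
In row 1, take for $E$ a root subgroup of $L_2(q^j)\leq L$. In row 2, take the transvections with a given center; the normalizer is transitive on the nonzero characters. Row 3 follows in the same way from the subgroup $SL_{\lfloor k/2\rfloor}(q^2)$ of $SU_k(q)$.

In row 4, use $SL_2(q)$ if $q$ is even. If $q$ is odd, let $U$ be a Sylow subgroup of order $q^3$, with center $Z$, and let $E$ be the preimage of an $\F_q$-line of $U/Z$. Some weight is nonzero on $Z$. It has $q$ images under $U$, all with the same restriction to $Z$. This restriction has $(q-1)/2$ images under the split torus, which normalizes $E$.

In rows 5 and 6, let $E$ be the unipotent radical of the stabilizer of a singular point. It is the natural orthogonal module of dimension $2j$ or $2j+1$. The nonzero vectors on which the quadratic form has a given value lie in one orbit, and counting them gives the bounds. By passing to subgroups, row 5 also applies to $PSp_{2j+2}(q)$ with $q$ even, and with $j=2$ to $U_4(q)$ and $U_5(q)$.

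Suppose that $L$ is exceptional. For the types ${}^2B_2$, ${}^2G_2$, $G_2$, ${}^3D_4$, ${}^2F_4$, including the Tits group, no maximal subgroup of $\G$ is isomorphic to $\Sy n$ \cite{BHR,Atlas,Malle}. For the other types, {\sc Craven}~\cite{Craven} shows that a maximal symmetric subgroup has degree $6$ or $7$, so $d\leq20$. But these groups contain a central quotient of $\mathrm{Spin}_8^+(q)$, and the argument for row 5 gives $d\geq27$.

Thus $L$ is classical, with natural module of dimension $k$, say. The minimal degrees of projective representations of $\Al n$ \cite[Proposition~5.3.7]{KL} give $n\leq\max(8,k+2)$, with $n\leq6$ for $k=2$ and $n\leq7$ for $k=3$. Comparison with the table leaves only
\begin{gather*}
L_2(q)\ (q\leq29),\quad L_3(q)\ (q\leq4),\quad L_4(q)\ (q\leq3),\quad L_5(2),\\
U_3(q)\ (q=3,4,5,8,16),\quad U_4(q),\ U_5(q)\ (q\leq3),\quad U_6(2),\quad U_7(2),\\
PSp_4(q)\ (q\leq7),\quad PSp_6(q),\ PSp_8(q)\ (q\leq3),\quad P\Omega_8^\pm(2).
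\end{gather*}
The maximal subgroups of the almost simple groups with these socles are listed in \cite[Chapter~8]{BHR}; see also~\cite{Atlas}. Apart from alternating socles, there are eight cases with a maximal subgroup $\Sy n$ for which $d$ satisfies the bounds above. We exclude them in turn, writing $W(\cdot)$ for Weyl groups.

\begin{enumerate}
\item $L=U_4(2)$, $n=6$. Here $\G$ is the rotation subgroup of $W(E_6)$, and $M=\G\cap(W(A_5)\times W(A_1))\cong W(A_5)$. The subgroup $W(A_3)'=W(D_3)'$ of $M$ is normalized by the group $2^4$ of sign changes in a $W(D_5)$. The latter group is not in $M$, which has $2$-rank three. By Lemma~\ref{l:local}$(iv)$, the action of $M$ on $V_6$ is therefore the natural action of $W(A_5)$. A transposition and a double transposition are then both products of two orthogonal reflections of $W(E_6)$, so they are conjugate in $\G$. But their values of $c$ are $4$ and $6$.

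\item $L=PSp_4(5)$, $n=6$. Here $\G=SO_5(5)$. The stabilizer of a singular point induces $SO_3(5)$ and all scalars on its radical $5^3$. The orbits on nonzero characters have lengths $24,40,60$, all greater than $14$.

\item $L=U_3(5)$, $n=7$. The normalizer in $L$ of $\Al6$ is $M_{10}$, which is not contained in $M$. This contradicts Lemma~\ref{l:local}$(ii)$.

\item $L=U_4(3)=P\Omega_6^-(3)$, $n=7$. Up to an automorphism of $L$, the group $\Al7$ acts naturally on the sum-zero subspace of $\F_3^7$. The $3$-cycle $\tau=(1\,2\,3)$ fixes the singular vector $u=(1,1,1,0,0,0,0)$ and acts trivially on $u^\perp/\langle u\rangle$. So it lies in the radical $E=3^4$ of row 5. As $d=20$, the weights of $E$ are the $20$ nonzero singular vectors. A plane meets an elliptic quadric in $PG(3,3)$ in one or four points. Hence $c(\tau)$ is $18$ or $12$, whereas \eqref{eq:codim} gives $10$.

\item $L=L_5(2)$, $n=8$. Every involution of $L$ is conjugate into the unipotent radical $E$ consisting of the $2\times3$ matrices. The orbits on nonzero characters have lengths $21$ and $42$. So the nonzero weights are the $21$ characters of rank one, each occurring once. It follows that $c$ equals $8$ on matrices of rank one and $12$ on matrices of rank two. But a double transposition has $c=10$.

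\item $L=PSp_6(2)$, $n=8$. Here $\G=W(E_7)/\{\pm1\}$, and $M$ is the image of $W(A_7)$. The extended Dynkin diagram shows that $A_3+A_3\subset A_7$ is orthogonal to a root. It is therefore a subsystem $D_3+D_3$ of a $D_6$. Let $E=2^5$ and $Q=2^4$ be the groups of sign changes in $W(D_6)$ and in $W(D_3)\times W(D_3)$. Then $Q$ is an intransitive subgroup of $M$. The change $z$ of all six signs is a reflection modulo $\pm1$, so $c(z)=6$. It lies in none of the ten $W(D_6)$-conjugates of $Q$. Hence the character with kernel $Q$ is not a weight, and $f(E)=f(Q)$. By \eqref{eq:rigid} we get $E\leq M$, although $M$ has $2$-rank four.

\item $L=P\Omega_8^+(2)$, $n=9$. The order of $L$ is divisible by $3^5$, contrary to Lemma~\ref{l:local}$(v)$.

\item $L=PSp_8(2)$, $n=10$. A transposition $z$ is a transvection, with centralizer $2^7{:}Sp_6(2)$. The characters of $2^7$ that are nonzero on $z$ form orbits of lengths $28$ and $36$. So $c(z)\geq28$, whereas \eqref{eq:codim} gives $8$.
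\end{enumerate}

No group $\G$ exists. Hence $G=M$, and Theorem~\ref{th:main} is proved.\qed

\subsection{The group $\Comb(\Hy{n})$ without the classification}\label{s:hyp}

By Lemma~\ref{l:stars} and the remark on linear maps, Corollary~\ref{cor:hyp} also follows from the next statement.

\begin{lemma}
For $n\geq5$, a facet of $\Hy n$ is a triangle facet if and only if it contains a face of codimension three in $\Hy n$ that lies in at least four facets.
\end{lemma}

\begin{proof}
We have $t_{ij;k}+t_{jl;i}=t_{kl;i}+t_{jl;k}$, and these four functionals have rank three. Let $z$ be the indicator of a set $S\not\ni j$. The cut $\delta(S)$ lies on all four facets exactly when $z_k\leq z_i\leq z_l$. The coordinates of $\delta(S)$ span the same space of functions of $z$ as the monomials $z_a$ and $z_az_b$ with $a,b\neq j$. Under the above constraint, the relations among these monomials are generated by $z_kz_i=z_k$, $z_kz_l=z_k$ and $z_iz_l=z_i$. So the four facets meet in codimension three.

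Conversely, let a face $\Phi$ of codimension three lie in four facets, given by $b^1,\dots,b^4$, and let $x$ be in its relative interior. The function $b\mapsto h_b(x)$ on $\{\sum b_i=1\}$ has a positive semidefinite quadratic part, which determines $x$. A vector in the kernel of this form would be in the kernel for every point of $\Phi$, imposing $n-1>3$ independent conditions. So the function is strictly convex. In particular, no three of its zeros are collinear. Also, no two of its integral zeros are congruent modulo $2$, since it would be negative at their midpoint.

The $h_{b^r}$ span four extreme rays of a pointed three-dimensional cone. Hence $\sum c_rh_{b^r}=0$ with all $c_r\neq0$, which says that $D=\sum c_rb^r(b^r)^T$ is a diagonal matrix. Let $U$ be the span of the $b^r$. Each unit vector $e_i$ with $D_{ii}\neq0$ lies in $U$, and is a zero of our function different from the $b^r$.

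If $\dim U\leq3$, there are at most four integral zeros in $U$, so $D=0$. Choose linear forms $\ell$ vanishing at $b^1,b^2$ and $\ell'$ vanishing at $b^3$, neither vanishing at $b^4$. Then $c_4\ell(b^4)\ell'(b^4)=0$, a contradiction. So $\dim U=4$, the matrix $D$ has rank four, and $U$ is spanned by four unit vectors. Each $h_{b^r}$ is then an inequality valid on a copy of $\Cu4=\Me4$. As it defines a facet, it is a multiple of a triangle inequality.
\end{proof}

\subsection{Cones with further symmetries}\label{s:sharp}

We prove Theorem~\ref{th:sharp} with linear reflections, following the construction of Tits and {\sc Vinberg}~\cite{Vinberg}. Let $h_1,\dots,h_r$ be the pentagonal functionals; they satisfy $h_i(\mathbf1)=2$. Let $y_i$ be the sum of the cuts on which $h_i$ vanishes. It lies in the relative interior of a pentagonal facet of $\Cu n$. So it is interior to $\Me n$, and $h_j(y_i)>0$ for $j\neq i$. For a large constant $a$, the vectors $p_i=ay_i-\mathbf1$ therefore satisfy
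\[
p_i\in\Me n,\qquad h_i(p_i)=-2,\qquad h_j(p_i)\geq2\quad(j\neq i).
\]
The maps $\rho_i(x)=x+h_i(x)p_i$ are involutions, and $\Sy n$ permutes them by conjugation. As $h_i\circ\rho_i=-h_i$, each of them sends some cut outside $\Cu n$. The cone $\Cu n+\rho_1(\Cu n)\subseteq\Me n$ proves $(i)$.

Let $P_i$ be the set of $x\in\Me n$ with $h_i(x)\geq0$ and $h_i(x)+h_j(x)\geq0$ for all $j\neq i$. It contains $\Cu n$. If $x\in P_i$ and $y=\rho_i(x)$, then $y\in\Me n$, $h_i(y)\leq0$, and
\[
h_i(y)+h_j(y)\geq h_i(x)+h_j(x)\geq0\qquad(j\neq i).
\]
Hence $\rho_i(P_i)\subseteq P_j$ for every $j\neq i$. By induction on the length of a word without adjacent equal letters, every element of $\langle\rho_1,\dots,\rho_r\rangle$ maps $\Cu n$ into $\Me n$. The closed convex hull of all these images is invariant under $\Sy n$ and under $\rho_1$. This proves $(ii)$.\qed

\end{document}
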